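\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\square$\par\bigskip}

\title{A short proof of the automorphism theorem\\ for the Wiener-Dirichlet algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\emph{{\bf Abstract.} Bayart, Finet, Li and Queff\'elec proved that a composition
operator is an automorphism of the algebra of absolutely convergent Dirichlet series
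exactly when its symbol is a vertical translation. We prove this in half a page, in one
complex variable, from Parseval's identity and the fact that no positive power of $2$ is
a power of $3$. We also give direct proofs of their theorems on compactness and on
isometries. A separate argument determines all the automorphisms of the analytic Wiener
algebra in countably many variables, and answers one of their questions.}
\bigskip

\noindent 2020 Mathematics Subject Classification -- primary: 47B33, secondary: 30B50 -- 46J15

\section{Introduction}

Let $\cA^+$ be the Wiener-Dirichlet algebra, whose elements are the functions
\[
f(s)=\sum_{n=1}^\infty a_n n^{-s},\qquad\mbox{with}\quad
\|f\|=\sum_{n=1}^\infty |a_n|<+\infty .
\]
They are analytic in the half-plane $\CC_0=\{\re s>0\}$ and continuous on its closure.
We call \emph{symbol} a non-constant analytic map $\phi\colon\CC_0\to\CC_0$ for which
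$C_\phi f=f\circ\phi$ lies in $\cA^+$ whenever $f$ does. (Constant maps give operators
of rank one, and we leave them aside.)

Following the work of Newman \cite{N1} and Harzallah (see \cite{K1}) on Taylor series,
Bayart, Finet, Li and Queff\'elec \cite[Theorems 3, 15 and 22]{BFLQ} obtained three
characterizations:
\begin{enumerate}
\item $C_\phi$ is compact if and only if $\|n^{-\phi}\|\to0$; when
$\phi(s)=c_0s+\varphi(s)$ with $c_0\in\NN_0$ and $\varphi\in\cA^+$, this amounts to
$\inf\re\phi>0$;
\item $C_\phi$ is an automorphism if and only if $\phi(s)=s+i\tau$, with $\tau\in\RR$;
\item $C_\phi$ is an isometry if and only if $\phi(s)=c_0s+i\tau$, with $c_0\in\NN$ and
$\tau\in\RR$.
\end{enumerate}

We regard (b) as the main theorem of \cite{BFLQ}; it has by far the longest proof. That
proof starts from the Gordon-Hedenmalm theorem on the form of a symbol \cite{GH} and
from the non-injectivity of analytic almost periodic functions. Bohr's correspondence
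and Kronecker's theorem then carry the problem to infinitely many variables, where the
new symbol is shown to be an automorphism of the unit ball of the space of null
sequences. Harris's analytic Banach-Stone theorem makes its coordinates M\"obius maps,
and a van der Corput estimate reduces these to rotations. We know of no other proof for
$\cA^+$. The analogous results for Hardy and Bergman spaces of Dirichlet series, due to
Bayart \cite{Bay} and Bailleul \cite{Bai}, rest on the theory of \cite{GH} and on a
function with natural boundary $\re s=1/2$.

Our purpose is to prove (b) with none of these tools. We need only two facts about a
function $f(s)=\sum a_nn^{-s}$ of $\cA^+$. The first is Parseval's identity:
\begin{equation}\label{parseval}
\sum_{n=1}^\infty|a_n|^2=\lim_{T\to+\infty}\frac1{2T}\int_{-T}^T|f(it)|^2\,dt
\leq\|f\|_\infty^2,
\end{equation}
where $\|f\|_\infty=\sup_{\CC_0}|f|$. To get it, average term by term the absolutely
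convergent series $|f(it)|^2=\sum_{m,n}a_m\overline{a_n}\,(n/m)^{it}$. The second is the
obvious bound for the tail:
\begin{equation}\label{tail}
\Big|f(s)-\sum_{n\leq N}a_nn^{-s}\Big|\leq\|f\|\,(N+1)^{-\re s},\qquad s\in\CC_0 .
\end{equation}
Our model is the classical proof, by Schwarz's lemma, that an automorphism of the disk
which fixes $0$ is a rotation. The point $+\infty$ takes the place of $0$, the
coefficient of $2^{-s}$ that of the derivative, and (\ref{parseval}) that of Schwarz's
lemma. A comparison of $2^{-s}$ with $3^{-s}$ shows that $+\infty$ is necessarily fixed.

Sections 2, 3 and 4 deal with (a), (b) and (c) respectively, and can be read
independently. \emph{The whole proof of} (b) \emph{is in Subsection} 3.1. Subsection 3.2
recovers, and completes, the results in several variables which served in \cite{BFLQ} as
steps towards (b). Section 5 collects two remarks and a question. No result of
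\cite{BFLQ} or \cite{GH} is assumed anywhere.
\smallskip

Our notation is as follows. We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$ and
$\CC_\delta=\{\re s>\delta\}$; $\DD$ is the open unit disk, $\TT$ its boundary, and
$\sigma$ always a positive real variable. For $1\leq k\leq\infty$, $A^+(\TT^k)$ is the
algebra of power series $f(z)=\sum\widehat f(\alpha)z^\alpha$ in $k$ variables with
$\|f\|=\sum|\widehat f(\alpha)|<+\infty$, the multi-indices $\alpha$ being finitely
supported. These functions are continuous on $\overline\DD^k$ for the product topology.
For a Dirichlet series or a power series $f$, the set of indices of its non-zero
coefficients is denoted by $\Sp f$. Statements of \cite{BFLQ} are numbered as in the
arXiv version of 2004.

\section{Boundedness and compactness on $\cA^+$}

The first two parts of the next theorem are standard facts about operators on $\ell^1$,
and we argue essentially as in \cite{BFLQ}. In the third, a direct estimate replaces
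Gelfand theory, Kronecker's theorem and a proposition of \cite{GH}. The splitting into a
polynomial and a small remainder is borrowed from the elementary proofs of Wiener's
lemma (Newman \cite{N2}; see Goodman-Newman \cite{GN} for Dirichlet series).

\begin{theorem}\label{compact}
Let $\phi\colon\CC_0\to\CC$ be analytic and non-constant.
\begin{enumerate}
\item $\phi$ is a symbol if and only if $(n^{-\phi})_{n\geq1}$ is a bounded sequence of
$\cA^+$, and $C_\phi$ is then bounded.
\item For a symbol $\phi$, compactness of $C_\phi$ is equivalent to
$\|n^{-\phi}\|\to0$, and forces $\phi(\CC_0)\subseteq\CC_\delta$ for some $\delta>0$.
\item If $\phi(s)=c_0s+\varphi(s)$, with $c_0\in\NN_0$ and $\varphi\in\cA^+$, and if
$\phi(\CC_0)\subseteq\CC_\delta$ for some $\delta>0$, then $\phi$ is a symbol and
$C_\phi$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(a)} If $\phi$ is a symbol, $C_\phi$ has a closed graph, because point
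evaluations are continuous; hence $\|n^{-\phi}\|\leq\|C_\phi\|<+\infty$. If
$\|n^{-\phi}\|\leq C$ for all $n$, then $n^{-\re\phi}\leq C$, so that $\re\phi\geq0$,
and $\re\phi>0$ since $\phi$ is open. Moreover $\sum a_nn^{-\phi}$ converges in $\cA^+$
when $\sum|a_n|<+\infty$.

\textit{(b)} The image of the unit ball contains the $n^{-\phi}$ and lies in their
closed absolutely convex hull. So $C_\phi$ is compact exactly when the sequence
$(n^{-\phi})$ is relatively compact. As it tends to $0$ pointwise, this means that
$\|n^{-\phi}\|\to0$. One inequality $\|n^{-\phi}\|<1$ already gives $\inf\re\phi>0$.

\textit{(c)} By continuity, $\re\varphi\geq\delta$ on $i\RR$. Write $\varphi=P+R$, where
$P$ is the $N$-th partial sum and $\|R\|\leq\delta/3$. For $\eta>0$ small enough, the
Dirichlet polynomial $Q(s)=P(s-\eta)$ satisfies $\|Q-P\|\leq\delta/6$, and so
$\re Q\geq\delta/2$ on $i\RR$. The exponential series shows that
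$\|n^{-R}\|\leq n^{\delta/3}$, and that $n^{-Q(s)}=\sum_m b_mm^{-s}$ belongs to $\cA^+$,
with $b_m=0$ whenever $m$ has a prime factor larger than $N$. By the identity in
(\ref{parseval}), $|b_m|\leq n^{-\delta/2}$. Since $P(s)=Q(s+\eta)$, we obtain
\[
\|n^{-\phi}\|\leq\|n^{-R}\|\,\|n^{-P}\|\leq n^{\delta/3}\sum_m|b_m|\,m^{-\eta}
\leq n^{-\delta/6}\prod_{p\leq N,\ p\ \rm prime}(1-p^{-\eta})^{-1}.
\]
This tends to $0$, and \textit{(a)} and \textit{(b)} apply.
\end{proof}

\noindent{\bf Remark.} Li, Queff\'elec and Rodr\'{\i}guez-Piazza
\cite[Theorem 3.1]{LQR} have shown that \textit{(c)} fails if $\varphi$ is merely a
convergent Dirichlet series.

\section{Automorphisms of $\cA^+$, $A^+(\TT^k)$, $A^+(\TT^\infty)$}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\phi$ be a symbol. The operator $C_\phi$ is an automorphism of $\cA^+$ if and only
if $\phi(s)=s+i\tau$ for some $\tau\in\RR$.
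\end{theorem}

\begin{proof}
The translation by $i\tau$ multiplies the $n$-th coefficient by $n^{-i\tau}$, so it
induces an automorphism. Conversely, let $C_\phi$ be an automorphism. Put
$u(s)=2^{-\phi(s)}=\sum u_nn^{-s}$, and take $f(s)=\sum a_nn^{-s}$ and $g$ in $\cA^+$
with
\begin{equation}\label{fg}
f(\phi(s))=2^{-s},\qquad g(\phi(s))=3^{-s}.
\end{equation}
Clearly $\|u\|_\infty\leq1$. We also have $\|f\|_\infty\leq1$. Indeed, for
$|\lambda|>1$, the geometric series shows that $\lambda-2^{-s}$ is invertible in
$\cA^+$; hence so is its preimage $\lambda-f$, and $f$ omits the value $\lambda$.
\smallskip

We claim that $u_1=0$. Otherwise $0<|u_1|<1$, by (\ref{parseval}), because $u$ is not
constant. As $\sigma\to+\infty$, $u(\sigma)$ tends to $u_1\neq0$, so its continuous
logarithm $-\phi(\sigma)\log2$ converges too. Thus $\phi(\sigma)\to w$, and $w\in\CC_0$
since $|2^{-w}|=|u_1|<1$. By (\ref{fg}), $f$ and $g$ vanish at $w$, to finite orders
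$p\geq1$ and $q\geq1$. Then $f^q/g^p$ has a finite non-zero limit at $w$. But its value
at $\phi(\sigma)$ is $(3^p/2^q)^\sigma$, which tends to $0$ or to $+\infty$, since
$3^p\neq2^q$. This proves the claim.
\smallskip

Hence $u(\sigma)\to0$, that is, $\re\phi(\sigma)\to+\infty$. Applying (\ref{tail}) to
$f$ and then to $u$, we get
\[
2^{-\sigma}=f(\phi(\sigma))=a_1+\big(a_2+o(1)\big)\,u(\sigma)
=a_1+\big(a_2u_2+o(1)\big)\,2^{-\sigma}.
\]
So $a_1=0$ and $a_2u_2=1$. By (\ref{parseval}), $|a_2|\leq1$ and $\sum|u_n|^2\leq1$.
Therefore $|u_2|=1$ and all the other $u_n$ vanish. In other words,
$2^{-\phi(s)}=u_2\,2^{-s}$ with $|u_2|=1$, and $\phi(s)-s$ is a purely imaginary
constant.
\end{proof}

\subsection{Finitely or countably many variables}

The following result played no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{poly}
Let $1\leq k\leq\infty$. The automorphisms of the complex algebra $A^+(\TT^k)$ are the
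maps $f\mapsto f\circ\phi$, where $\phi(z)=(\epsilon_jz_{\pi(j)})_j$ for a permutation
$\pi$ of the indices and numbers $\epsilon_j\in\TT$.
\end{theorem}

For finite $k$, this is \cite[Theorem 11]{BFLQ}. For $k=\infty$, the conclusion is
reached in \cite[Theorems 14 and 21]{BFLQ} under an additional hypothesis: either
$\phi_j=z_j^{d_j}u_j$ with $d_j\geq1$ and $u_j(0)\neq0$, or the automorphism is
isometric. Question b) in Section 5 of that paper asks whether it holds in general.

We work on the torus rather than inside the polydisk, and need a special case of the
Beurling-Helson theorem \cite{BH}, which we prove. The fourth moment argument is
Kahane's \cite{K2}, in the form given by Lebedev \cite[Lemma 2]{Le}, who also notes the
reduction to one variable. Analyticity allows us to conclude at once.

\begin{lemma}\label{monomial}
Let $u\in A^+(\TT^k)$ satisfy $|u|=1$ on $\TT^k$ and $\|u^n\|\leq C$ for all $n\geq1$.
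Then $u(z)=\epsilon z^\alpha$ for some $\epsilon\in\TT$ and some multi-index $\alpha$.
\end{lemma}

\begin{proof}
Suppose first that $k=1$. By the reflection principle, $u$ is analytic across $\TT$, so
the unimodular function
\[
U(x,y,z)=u(x)\,u(z/x)\,\overline{u(y)\,u(z/y)}
\]
is real-analytic on $\TT^3$. Fix $n$ and put $b_m=|\widehat{u^n}(m)|$, so that
$\sum b_m^2=1$ and $\sum b_m\leq C$. With normalized Haar measures, Parseval's identity
and H\"older's inequality give
\[
\int_{\TT^3}U^n=\int_\TT|u^n*u^n|^2=\sum b_m^4\geq
\frac{(\sum b_m^2)^3}{(\sum b_m)^2}\geq C^{-2}.
\]
The averages $(U+\cdots+U^N)/N$ converge boundedly to the indicator function of
$\{U=1\}$. This set therefore has positive measure, and $U\equiv1$ by analyticity.
Taking $y=1$, we see that $u/u(1)$ is a continuous character of $\TT$, as required.

For general $k$, fix an index $j$. For each $x\in\TT^k$, the function
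$\lambda\mapsto u(x_1,\ldots,\lambda x_j,\ldots)$ satisfies the hypotheses in one
variable, so it equals $u(x)\lambda^{d(x)}$. The integer $d(x)$ depends continuously on
$x$, hence is a constant $d$, since $\TT^k$ is connected. Comparing Fourier
coefficients, we find $\alpha_j=d$ for every $\alpha\in\Sp u$. As $j$ is arbitrary,
$\Sp u$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The maps described are clearly automorphisms. Let $T$ be any automorphism, and put
$K=\overline\DD^k$. A character of a Banach algebra has norm at most $1$, and the
polynomials are dense in $A^+(\TT^k)$; so every character of this algebra is the
evaluation at a point of $K$. Applied to $f\mapsto(Tf)(z)$, this gives $Tf=f\circ\phi$,
where $\phi=(\phi_j)_j\colon K\to K$ and $\phi_j=Tz_j$. In particular $T$ is bounded, by
the closed graph theorem. The same holds for $T^{-1}$, so $\phi$ is bijective and
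$T^{-1}f=f\circ\phi^{-1}$.

Let $\zeta\in\TT^k$ and $h(z)=1+\sum_j2^{-j}\overline{\zeta_j}z_j$. The maximum of $|h|$
on $K$ is attained only at $\zeta$, so that of $|T^{-1}h|$ is attained only at
$\phi(\zeta)$. By the maximum principle in the $j$-th variable, $|\phi_j(\zeta)|=1$.

Since $\|\phi_j^n\|=\|Tz_j^n\|\leq\|T\|$, Lemma \ref{monomial} shows that $Tz_j$ is a
unimodular multiple of a monomial, non-constant because $T$ is injective. The same is
true of $T^{-1}z_j$. Thus neither $T$ nor $T^{-1}$ lowers the degree of a monomial, and
so both preserve it. Hence $Tz_j=\epsilon_jz_{\pi(j)}$, and the corresponding formula
for $T^{-1}$ provides an inverse for $\pi$.
\end{proof}

\section{Isometries of $\cA^+$, $A^+(\TT^k)$}

We now prove Theorems 22 and 17 of \cite{BFLQ}.

\begin{theorem}\label{isom}
Let $\phi$ be a symbol. The operator $C_\phi$ is an isometry of $\cA^+$ if and only if
$\phi(s)=c_0s+i\tau$ for some $c_0\in\NN$ and $\tau\in\RR$.
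\end{theorem}

\begin{theorem}\label{isomk}
Let $k$ be finite, and let $\phi=(\phi_i)_i\colon\DD^k\to\overline\DD^k$ induce a
composition operator on $A^+(\TT^k)$. This operator is an isometry if and only if
$\phi_i(z)=\epsilon_iz^{a_i}$, where $\epsilon_i\in\TT$ and the vectors
$a_1,\ldots,a_k\in\NN_0^k$ are linearly independent.
\end{theorem}

Both follow from one lemma. Put $S_n=\Sp n^{-\phi}$ in the first case and
$S_\alpha=\Sp\phi^\alpha$ in the second. Part \textit{(a)} below is Harzallah's
observation, as used in \cite[Lemma 18]{BFLQ}. Part \textit{(b)} spares us the expansion
of $n^{-\phi}$ carried out there.

\begin{lemma}\label{spectra}
If $C_\phi$ is an isometry, then:
\begin{enumerate}
\item the sets $S_n$ (resp.\ $S_\alpha$) are non-empty and pairwise disjoint;
\item $S_mS_n\subseteq S_{mn}$ (resp.\ $S_\alpha+S_\beta\subseteq S_{\alpha+\beta}$).
\end{enumerate}
\end{lemma}

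\begin{proof}
We treat $\cA^+$; only the notation changes for $A^+(\TT^k)$. Let $(x_i)$ and $(y_j)$ be
the coefficients of $m^{-\phi}$ and $n^{-\phi}$, so that $\sum|x_i|=\sum|y_j|=1$. If
$m\neq n$, then $\|m^{-\phi}\pm n^{-\phi}\|=2$. Hence $|x_i\pm y_i|=|x_i|+|y_i|$ for
both signs and every $i$, which forces $x_iy_i=0$. Next, for any $m$ and $n$,
\[
1=\|(mn)^{-\phi}\|=\sum_l\Big|\sum_{ij=l}x_iy_j\Big|\leq\sum_l\sum_{ij=l}|x_iy_j|=1 .
\]
So no cancellation occurs in the inner sums, and $x_iy_j\neq0$ implies $ij\in S_{mn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isom}]
If $\phi(s)=c_0s+i\tau$, distinct monomials $n^{-s}$ are sent to unimodular multiples of
distinct monomials, and $C_\phi$ is an isometry.

Conversely, let $C_\phi$ be an isometry. By (\ref{tail}),
$|n^{-\phi(\sigma)}|^{1/\sigma}\to1/\min S_n$ as $\sigma\to+\infty$. So
$\re\phi(\sigma)/\sigma$ has a finite limit $c$, and $\min S_n=n^c$ for every $n$. We
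have $c>0$, since $S_1$ and $S_2$ are disjoint. A classical argument (compare \cite{GH})
shows that $c$ is an integer. For an integer $r>c$, the $r$-th difference of the
sequence $(n^c)$ equals $c(c-1)\cdots(c-r+1)\,\xi_n^{c-r}$, with $n<\xi_n<n+r$. It is
an integer and tends to $0$, so $c(c-1)\cdots(c-r+1)=0$.

Now let $m\in S_2$. Then $m^c\in S_{2^c}$ by Lemma \ref{spectra}\,\textit{(b)}, while
$m^c=\min S_m\in S_m$. By disjointness, $m=2^c$. Thus
$2^{-\phi(s)}=\epsilon\,2^{-cs}$ with $|\epsilon|=1$, and $\phi(s)=cs+i\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isomk}]
Sufficiency is seen as above. Let $C_\phi$ be an isometry, choose any
$a_i\in\Sp\phi_i$, and put $L(\alpha)=\sum\alpha_ia_i$. By Lemma \ref{spectra},
$L(\alpha)\in S_\alpha$ for $\alpha\in\NN_0^k$, so $L$ is injective on $\NN_0^k$, hence
on $\ZZ^k$. The $a_i$ therefore form a basis of $\mathbb{Q}^k$.

Given $b\in\Sp\phi_i$, we can thus find $N\in\NN$ and $\beta,\gamma\in\NN_0^k$ with
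$Nb+L(\beta)=L(\gamma)$. If $e_i$ denotes the $i$-th unit vector, the left side lies in
$S_{Ne_i+\beta}$ and the right side in $S_\gamma$. Hence $\gamma-\beta=Ne_i$, and
$b=a_i$. So $\phi_i=\epsilon_iz^{a_i}$, with $|\epsilon_i|=\|\phi_i\|=1$.
\end{proof}

\section{Concluding remarks and a question}

The proof of Theorem \ref{main} uses neither the continuity of $C_\phi$ nor the geometry
of $\ell^1$. Let $\cH^\infty$ be the algebra of bounded analytic functions on $\CC_0$
which are given by a Dirichlet series in some half-plane. The inequality
$\sum|a_n|^2\leq\|f\|_\infty^2$ holds for $f\in\cH^\infty$ (Carlson; see \cite{HLS}),
and so does (\ref{tail}), with another constant, for large $\re s$. The same proof
therefore shows that, for every algebra $X$ with $\cA^+\subseteq X\subseteq\cH^\infty$,
an analytic self-map of $\CC_0$ inducing an automorphism of $X$ is a vertical
translation.

Bohr's substitution $z_j=p_j^{-s}$, where $p_j$ is the $j$-th prime, identifies
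$A^+(\TT^\infty)$ with $\cA^+$. Theorem \ref{poly} thus lists all the automorphisms of
$\cA^+$, whether or not they come from a symbol: they are given by
$p_j^{-s}\mapsto\epsilon_j\,p_{\pi(j)}^{-s}$. In particular, all of them are isometric.

Automorphisms and isometries both have closed range, but we have treated them by
different arguments. Is there an equally short argument which starts from the sole
assumption that $C_\phi$ has closed range in $\cA^+$, and yields $\phi(s)=c_0s+i\tau$?

\end{document}
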